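\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tdeg}{\operatorname{tdeg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title[Absorption of Normal $p$-Subgroups]{Absorption of Normal $p$-Subgroups in the Essential Dimension of Finite Groups}
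\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $P$ its largest normal $p$-subgroup. We prove that over any field $k$ of characteristic $p$ the groups $G$ and $G/P$ have the same essential dimension, as soon as the rank of the $k$-center of $G/P$ is large in terms of its exponent and of $|P|$. In particular, for an arbitrary $p$-group $P$ and $\zeta_\ell\in k$, the group $P\times C_\ell^r$ has essential dimension exactly $r$ for all large $r$. If instead the $k$-center of $G/P$ is trivial, then a nontrivial $P$ always raises the essential dimension. The main theorem combines multihomogeneous covariants with a solution of Waring's problem modulo an additive polynomial, valid over all infinite perfect fields and for arbitrary nonzero coefficients.
\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$ of characteristic $p>0$. The letter $G$ stands for a finite group, and $C_m$ for the cyclic group of order $m$. We write $\zeta_m\in k$ if $k$ contains a root of unity of order exactly $m$. For a finite abelian group $Z$ we let $\rk Z$ be the least number of generators and $Z^e$ the subgroup of $e$-th powers. Exponents on cyclic groups, as in $C_\ell^r$, denote direct powers.

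\begin{defn}
The \emph{essential dimension} $\edim_k G$ is the least transcendence degree over $k$ of a $G$-stable subfield of $k(V)$ on which $G$ acts faithfully, where $V$ is any faithful representation of $G$ over $k$.
\end{defn}

This notion is due to Buhler and Reichstein \cite{BR}. Equivalently, $\edim_k G$ is the least $d$ such that every $G$-torsor over every extension of $k$ comes from a subfield of transcendence degree at most $d$, see \cite{BF}.

\begin{defn}
The \emph{$k$-center} $Z(G,k)$ consists of the central elements $g\in G$ whose order $m$ satisfies $\zeta_m\in k$. We denote by $O_p(G)$ the largest normal $p$-subgroup of $G$ and put $\bar G:=G/O_p(G)$.
\end{defn}

L\"otscher \cite{Lo}, building on \cite{KLS}, used multihomogeneous covariants to determine how the $k$-center contributes to the essential dimension. His method needs a completely reducible faithful representation, which exists exactly when $O_p(G)=1$. In the last section of his paper he raises the problem of reducing the general case to this one, that is, of comparing $\edim_k G$ with $\edim_k\bar G$. He shows that a central subgroup of order $p$ contributes $0$ or $1$ \cite[Proposition 49]{Lo}.

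Even for $\bar G=1$ the comparison is difficult. Ledet \cite{Le} proved $\edim_k C_{p^n}\leq n$ and conjectured equality; see \cite{BRV} for consequences of this conjecture and \cite{Sh} for recent work. A torsor under a $p$-group is known to need at most one parameter after an extension of degree prime to $p$ \cite{RV}, and over large fields \cite[Lemma 9.1]{RS}. These results do not bound the essential dimension itself.

Ledet's conjecture and the formulas of \cite{Lo} suggest that the contribution of $O_p(G)$ is added to that of the center. We show that a large center absorbs it completely. Put $Z=Z(\bar G,k)$. Theorem \ref{th:main} states that for every $n$, and every $e\geq 2$ prime to $p$, there is a number $r_0=r_0(p,n,e)$ such that
$$\edim_k G=\edim_k\bar G\qquad\text{whenever } |O_p(G)|\leq p^n \text{ and } \rk Z-\rk Z^e\geq r_0 .$$
Nothing is assumed about the structure of $O_p(G)$, the action of $G$ on it, or the class of the extension.

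Section \ref{sec:desc} sets up the language. In section \ref{sec:waring} we prove the arithmetic input. If $\Pi$ is an additive polynomial over an infinite perfect field $K$, then a diagonal form of degree prime to $p$ in sufficiently many variables represents every class of $K/\Pi(K)$. The number of variables does not depend on $K$, and the form may be anisotropic. In section \ref{sec:torus} we deduce from multihomogenization that many of the parameters of a $\bar G$-torsor can be multiplied freely by $e$-th powers. Section \ref{sec:main} uses this freedom to solve the Artin--Schreier equations belonging to $O_p(G)$, which proves the theorem.

Section \ref{sec:prod} contains exact values for direct products. For example, if $p$ is odd, then
$$\edim_k (C_{p^n}\times C_2^r)=r\qquad\text{for all } r\geq n(\lceil\log_2p\rceil+1).$$
More generally we express $\edim_k(G\times C_\ell^r)$ through $\edim_k\bar G$, for every $G$ and all large $r$. It follows that the central extension theorem of \cite{Lo} fails for groups with normal $p$-subgroups.

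Section \ref{sec:small} treats small centers. If $Z(\bar G,k)$ is trivial, then a nontrivial $O_p(G)$ is never absorbed, whereas a cyclic center can suffice in special cases.

Our results concern this reduction problem only. They do not decide Ledet's conjecture, nor the conjectural formula for groups with central socle in \cite[section 8]{Lo}. We also do not determine the least possible value of $r_0$.

\section{Descent along subfields}
\label{sec:desc}
Let $K\supseteq k$ be a perfect field with algebraic closure $\bar K$ and absolute Galois group $\cG_K$. We describe $G$-torsors over $K$ by continuous homomorphisms $\rho\colon\cG_K\to G$. All subfields $F\subseteq K$ are understood to contain $k$, and $\bar F$ denotes the algebraic closure of $F$ in $\bar K$.

\begin{defn}
We say that $\rho$ \emph{descends along $F$} if $\rho(\sigma)=1$ for every $\sigma\in\cG_K$ which fixes $\bar F$ pointwise.
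\end{defn}

The condition depends only on $\bar F$, so $F$ may be replaced by $\bar F\cap K$. After this replacement $F$ is perfect, the restriction map $\cG_K\to\cG_F$ is surjective, and the condition says that $\rho$ factors through it.

\begin{lem}
\label{le:perf}
We have $\edim_kG\leq d$ if and only if for every infinite perfect field $K\supseteq k$ every $\rho\colon\cG_K\to G$ descends along a subfield $F$ with $\tdeg_kF\leq d$.
\end{lem}
\begin{proof}
The condition is clearly necessary. Conversely, consider a torsor over any field $K_1\supseteq k$. A finite field has transcendence degree $0$, so let $K_1$ be infinite. Its perfect closure $K$ has the same absolute Galois group, and the homomorphism $\rho$ of the torsor descends along some $F\subseteq K$ with $\tdeg_kF\leq d$. Put $F_1=\bar F\cap K_1$. Every element of $F$ has a $p^i$-th power in $F_1$ for some $i$, hence $\bar F_1=\bar F$. Since $F_1$ is algebraically closed in $K_1$, the absolute Galois group of $K_1$ maps onto that of $F_1$, and $\rho$ is trivial on the kernel. So the torsor comes from $F_1$.
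\end{proof}

\begin{lem}
\label{le:lift}
Let $P$ be a normal $p$-subgroup of $G$. For every perfect field $F\supseteq k$, every continuous homomorphism $\cG_F\to G/P$ lifts to $G$. In particular $\edim_kG/P\leq\edim_kG$.
\end{lem}
\begin{proof}
A field of characteristic $p$ has cohomological $p$-dimension at most $1$, which gives the lifting property \cite[II.2.2, Proposition 3 and I.3.4, Proposition 16]{Se}. If a lift descends along a subfield, so does the given homomorphism. Now apply Lemma \ref{le:perf}.
\end{proof}

\section{Waring's problem modulo an additive polynomial}
\label{sec:waring}
In this section $q>1$ is a power of $p$, and $e\geq2$ is prime to $p$.

\begin{theorem}
\label{th:waring}
There is an integer $w=w(q,e)$ with the following property. Let $K$ be an infinite perfect field of characteristic $p$, let $\Pi\in K[z]$ be an additive polynomial of degree $q$, and let $b_1,\dotsc,b_w\in K^\ast$. Then every element of $K$ has the form
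$$\Pi(z)+b_1x_1^e+\dotsb+b_wx_w^e\qquad\text{with } z,x_1,\dotsc,x_w\in K.$$
For $e=2$ one can take $w=\lceil\log_2q\rceil+1$.
\end{theorem}

We solve the equation in polynomials. For a tuple $B=(b_1,\dotsc,b_r)$ of elements of $K^\ast$ put
$$\cS(B):=\Big\{\Pi(z)+\sum_{i=1}^r b_ix_i^e \;\Big|\; z,x_1,\dotsc,x_r\in K[t]\Big\}\subseteq K[t].$$
This set contains $0$ and is stable under the substitutions $t\mapsto t+y$ with $y\in K$. As $\Pi$ is additive, we have $\cS(B)+\cS(B')\subseteq\cS(B,B')$ for the concatenation of two tuples. It suffices to find a polynomial of degree one in $\cS(b_1,\dotsc,b_w)$, since such a polynomial takes every value in $K$.

Adjusting coefficients from the top down and taking differences of translates are classical devices in Waring's problem for polynomial rings, a subject going back to Paley \cite{Pa}. The difficulty here is that the form $\sum b_ix_i^e$ may be anisotropic, so that its leading terms never cancel. We cancel them against $\Pi$. Because $K$ is perfect, for every $b\in K$ and every positive multiple $d$ of $q$ there is $\beta\in K$ with
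\begin{equation}
\label{eq:top}
\deg\big(\Pi(\beta t^{d/q})+bt^d\big)\leq d/p.
\end{equation}

\subsection{Squares}
\begin{proof}[Proof of Theorem \ref{th:waring} for $e=2$]
Here $q$ is odd. Let $w=\lceil\log_2q\rceil+1$, so that $2^{w-2}<q<2^{w-1}$. Put $m_i=2^{i-1}$ for $1\leq i<w$ and $m_w=q$. The intervals $[m_i,2m_i)$ cover $[1,2q)$.

Start with $x_i=t^{m_i}$. By \eqref{eq:top} there is $z\in K[t]$ such that $g=\Pi(z)+\sum b_ix_i^2$ has degree less than $2q$. For $n=2q-1,2q-2,\dotsc,1$ in turn, choose $i$ with $m_i\leq n<2m_i$ and add a term $yt^{n-m_i}$ to $x_i$. The polynomial $x_i$ remains monic of degree $m_i$. The polynomial $g$ changes by $2b_iyt^n$ plus terms of degree less than $n$. By the choice of $y\in K$ we can therefore prescribe the coefficient of $t^n$ without disturbing the higher ones. In the end $g$ has degree one.
\end{proof}

\subsection{Arbitrary exponents}
\begin{defn}
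An integer $n\geq1$ is called \emph{good} if there is a number $r(n)$, depending only on $q$, $e$ and $n$, with the following property. For all $K$ and $\Pi$ as in Theorem \ref{th:waring}, all $B\in(K^\ast)^{r(n)}$ and all $\alpha\in K$, there is $g\in\cS(B)$ with $\deg(g-\alpha t^n)<n$.
\end{defn}

\begin{lem}
\label{le:large}
Every $n\geq q(e-1)^2$ is good, with $r(n)=1$.
\end{lem}
\begin{proof}
Write $n=(e-1)m+s$ with $q\mid m$ and $0\leq s<q(e-1)$. Then $m\geq q(e-1)>s$. For $b\in K^\ast$ and $y\in K$ this gives
$$b(t^m+yt^s)^e=bt^{em}+eby\,t^n+(\text{terms of degree}<n).$$
By \eqref{eq:top}, adding a suitable $\Pi(z)$ replaces $bt^{em}$ by terms of degree at most $em/p$. Since $e\geq2$ and $(e,p)\neq(2,2)$, we have $e/p<e-1$, hence $em/p<n$. It remains to take $y=\alpha/(eb)$.
\end{proof}

\begin{lem}
\label{le:down}
Let $n\geq1$. If all integers greater than $n$ are good, then $n$ is good.
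\end{lem}
\begin{proof}
Let $Q$ be the least power of $p$ greater than $n$. Put $D=n+Q$ and $r'=r(n+1)+\dotsb+r(D)$. Prescribing the coefficients of $t^D,t^{D-1},\dotsc,t^{n+1}$ one after the other, we see that for every $B\in(K^\ast)^{r'}$ and every $\beta\in K$ the set $\cS(B)$ contains a polynomial $\beta t^D+h$ with $\deg h\leq n$.

The $n+2$ functions $1,y,\dotsc,y^n,y^Q$ on the infinite field $K$ are linearly independent. Hence there are $y_0,\dotsc,y_{n+1}$ and $\beta_0,\dotsc,\beta_{n+1}$ in $K$ with
\begin{equation}
\label{eq:mom}
\sum_i\beta_iy_i^j=0\quad(0\leq j\leq n),\qquad\sum_i\beta_iy_i^Q=1.
\end{equation}
Put $r(n)=(n+2)r'$, and split a given $B\in(K^\ast)^{r(n)}$ into tuples $B_0,\dotsc,B_{n+1}$ of length $r'$. Choose $g_i=\beta_it^D+h_i\in\cS(B_i)$ with $\deg h_i\leq n$. For every $\theta\in K$ the polynomial $g=\sum_ig_i(t+\theta y_i)$ lies in $\cS(B)$. We have $(t+\theta y_i)^D=(t+\theta y_i)^n(t^Q+\theta^Qy_i^Q)$, and $\sum_i\beta_i(t+\theta y_i)^n=0$ by \eqref{eq:mom}. Therefore
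$$g=\theta^Q\sum_i\beta_iy_i^Q(t+\theta y_i)^n+\sum_ih_i(t+\theta y_i).$$
Thus $\deg g\leq n$. Its coefficient of $t^n$ is $\theta^Q+\gamma$, where $\gamma$ is the coefficient of $t^n$ in $\sum_ih_i$ and does not depend on $\theta$. As $K$ is perfect, we can choose $\theta$ with $\theta^Q+\gamma=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:waring}]
By the two lemmas and descending induction, the integer $1$ is good. Take $w=r(1)$ and $\alpha=1$.
\end{proof}

\section{Parameters coming from the center}
\label{sec:torus}
In this section $\Gamma$ is a nontrivial finite group with $O_p(\Gamma)=1$, and $Z=Z(\Gamma,k)$. For a direct sum $W=\bigoplus_jW_j$ of irreducible representations, let $T_W\subseteq\GL(W)$ be the split torus acting by scalars on each $W_j$. It commutes with $\Gamma$. We recall what we need from \cite{Lo}.

\begin{lem}[L\"otscher]
\label{le:lo}
There are faithful completely reducible representations $V$ and $W=\bigoplus_jW_j$ of $\Gamma$, a $\Gamma$-equivariant rational map $\varphi=(\varphi_j)\colon V\dashrightarrow W$ with all $\varphi_j\neq0$, and a subtorus $T\subseteq T_W$ such that:
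\begin{enumerate}
\item the closure $X$ of the image of $\varphi$ is $T$-stable and has dimension $\edim_k\Gamma$;
\item $Z\subseteq T(k)$, and in particular $\dim T\geq\rk Z$;
\item the kernel of the action of $\Gamma$ on the image of $X$ in $\prod_j\PP(W_j)$ is $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a minimal faithful multihomogeneous covariant \cite[Corollary 6]{Lo} and discard its zero components. Multihomogeneity means that $\varphi(tv)=D(t)\varphi(v)$ for a homomorphism $D\colon T_V\to T_W$. Let $T$ be the image of $D$. Then (1) holds. An element $z\in Z$ acts on $V$ and $W$ through $T_V$ and $T_W$ \cite[Lemma 7]{Lo}, and $z\varphi(v)=\varphi(zv)=D(z)\varphi(v)$ gives (2). Part (3) is \cite[Lemma 14]{Lo}.
\end{proof}

\begin{prop}
\label{pr:torus}
Let $S\subseteq T$ be a subtorus of dimension $s$, and assume that the exponent of $C:=Z\cap S(k)$ divides $e$. Let $K\supseteq k$ be infinite and perfect, and let $\rho\colon\cG_K\to\Gamma$. Then there are a subfield $F\subseteq K$ and elements $b_1,\dotsc,b_s\in K^\ast$ such that:
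\begin{enumerate}
\item $\tdeg_kF\leq\edim_k\Gamma-s$;
\item $\rho\bmod C$ descends along $F$;
\item $\rho$ descends along $F(b_1u_1^e,\dotsc,b_su_s^e)$ for all $u_1,\dotsc,u_s\in K^\ast$.
\end{enumerate}
\end{prop}
\begin{proof}
By Hilbert's Theorem 90, the vectors $v\in V\otimes\bar K$ with $\sigma(v)=\rho(\sigma)^{-1}v$ for all $\sigma\in\cG_K$ form a $K$-structure on $V\otimes\bar K$. They are Zariski dense because $K$ is infinite. By Lemma \ref{le:lo} we can choose such a $v$ for which $x=\varphi(v)$ is defined, all components $x_j$ are nonzero, and the image of $x$ in $\prod_j\PP(W_j)$ has stabilizer $Z$. Then $\sigma(x)=\rho(\sigma)^{-1}x$. Both $T_W$ and $\Gamma$ have trivial stabilizer at $x$, and for $\gamma\in\Gamma$
\begin{equation}
\label{eq:free}
\gamma x\in S(\bar K)x\quad\Longrightarrow\quad\gamma\in C.
\end{equation}

Identify $S$ with $\Gm^s$. Choose linear forms $l_j$ on $W_j$, defined over $k$, with $l_j(x_j)\neq0$. Let $W^\circ\subseteq W$ be the open set where no $l_j$ vanishes. The characters by which $S$ acts on the $W_j$ generate its character group. So suitable Laurent monomials in the $l_j$ define an $S$-equivariant $k$-morphism $m=(m_1,\dotsc,m_s)\colon W^\circ\to S$. The $k$-morphism $\nu(w)=m(w)^{-1}w$ is constant on $S$-orbits. It maps $X\cap W^\circ$ onto $X_1:=X\cap m^{-1}(1)$. Multiplication $S\times X_1\to X\cap W^\circ$ is bijective on geometric points, hence $\dim X_1=\edim_k\Gamma-s$.

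Put $y=\nu(x)$, and let $E$ be the algebraic closure in $\bar K$ of the field $k(y)$ generated by the coordinates of $y$. Let $\sigma\in\cG_K$. The point $\sigma(x)=m(x)\cdot\rho(\sigma)^{-1}y$ lies in $W^\circ$, and therefore
\begin{equation}
\label{eq:conj}
\sigma(y)=\nu\big(\rho(\sigma)^{-1}y\big),\qquad\sigma(m(x))=m(x)\cdot m\big(\rho(\sigma)^{-1}y\big).
\end{equation}
By the first formula $E$ is stable under $\cG_K$. It is thus algebraic over $F:=E\cap K$, so $\bar F=E$ and (1) holds. If $\sigma$ fixes $E$ pointwise, then $\nu(\sigma(x))=\nu(x)$, and \eqref{eq:free} gives $\rho(\sigma)\in C$. This is (2).

Such a $\sigma$ multiplies $m(x)$ by $\rho(\sigma)^{-1}\in C$, so it fixes $\mu_i:=m_i(x)^e$. By the second formula in \eqref{eq:conj}, the map $\sigma\mapsto\sigma(\mu_i)/\mu_i$ therefore comes from a $1$-cocycle of $\cG_F$ with values in $E^\ast$. Hilbert's Theorem 90 yields $\mu_i=\alpha_ib_i$ with $\alpha_i\in E^\ast$ and $b_i\in K^\ast$.

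Finally let $u=(u_1,\dotsc,u_s)\in S(K)$. The coordinates of $x'=ux=u\,m(x)\,y$ are algebraic over $F(b_1u_1^e,\dotsc,b_su_s^e)$. Moreover $\sigma(x')=\rho(\sigma)^{-1}x'$, and $x'$ has trivial stabilizer in $\Gamma$. So $\rho(\sigma)=1$ whenever $\sigma$ fixes $x'$, which proves (3).
\end{proof}

\section{The absorption theorem}
\label{sec:main}
Let $n\geq1$, and let $e\geq2$ be prime to $p$. We fix a positive integer $c=c(p,n,e)$ such that the numbers of Theorem \ref{th:waring} satisfy
$$w(p^a,e)\leq ac\qquad\text{for }1\leq a\leq n.$$
For $e=2$ we can take $c=\lceil\log_2p\rceil+1$, independently of $n$.

\begin{theorem}
\label{th:main}
Let $G$ be a finite group with $|O_p(G)|\leq p^n$, and let $Z=Z(\bar G,k)$. If $\rk Z-\rk Z^e\geq n(c+1)$, then
$$\edim_kG=\edim_k\bar G.$$
If $Z$ is the image of a central subgroup of $G$, the same holds as soon as $\rk Z-\rk Z^e\geq nc$.
\end{theorem}

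The essential step is that parameters which are free up to $e$-th powers can take care of a normal $p$-subgroup.

\begin{prop}
\label{pr:abs}
Let $H$ be a finite group with a normal $p$-subgroup $P$ of order at most $p^m$, where $m\leq n$. Let $K\supseteq k$ be infinite and perfect, and let $\rho\colon\cG_K\to H$ be such that $\rho\bmod P$ descends along $F\subseteq K$. Let $b_1,\dotsc,b_s\in K^\ast$ with $s\geq mc$. Then there are $u_1,\dotsc,u_s\in K^\ast$ such that $\rho$ descends along $F(b_1u_1^e,\dotsc,b_su_s^e)$.
\end{prop}
\begin{proof}
We use induction on $m$. Replacing $H$ by the image of $\rho$, and $P$ by its intersection with this image, we may assume that $\rho$ is surjective. If $P=1$ there is nothing to do. Otherwise let $A\subseteq P$ be a minimal nontrivial normal subgroup of $H$, of order $p^a$. It is elementary abelian, and simple as an $\FF_p[H/A]$-module.

By induction there are $u_i\in K^\ast$ for $i\leq s-ac$ such that $\rho\bmod A$ descends along $F(b_iu_i^e\mid i\leq s-ac)$. Let $F_1$ be the algebraic closure of this field in $K$. Then $\rho\bmod A$ comes from a surjection $\rho_0\colon\cG_{F_1}\to H/A$. By Lemma \ref{le:lift} it lifts to $\rho_1\colon\cG_{F_1}\to H$, which we also view as a homomorphism on $\cG_K$. We can write
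$$\rho(\sigma)=\xi(\sigma)\rho_1(\sigma)\qquad(\sigma\in\cG_K),$$
where $\xi$ is a $1$-cocycle with values in $A$, and the Galois group acts on $A$ through $\rho_0$.

Let $L/F_1$ be the Galois extension with group $H/A$ defined by $\rho_0$. By the normal basis theorem $L$ contains a copy of the module $\FF_p[H/A]$, and every simple module embeds into the group algebra. Thus we may identify the Galois module $A$ with an additive subgroup of $L$. The polynomial
$$\Pi(z)=\prod_{\alpha\in A}(z-\alpha)$$
is additive of degree $p^a$ and has coefficients in $F_1$.

By the additive form of Hilbert's Theorem 90 there is $\eta\in\bar K$ with $\xi(\sigma)=\sigma(\eta)-\eta$ for all $\sigma\in\cG_K$. Since $\xi$ takes values in the kernel of $\Pi$, the element $\Pi(\eta)$ lies in $K$. We have $ac\geq w(p^a,e)$ unused indices, so Theorem \ref{th:waring} gives $z,x_i\in K$ with
$$\Pi(\eta-z)=\sum_{i>s-ac}b_ix_i^e.$$
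For these indices put $u_i=x_i$ if $x_i\neq0$, and $u_i=1$ otherwise. Let $F_2=F(b_1u_1^e,\dotsc,b_su_s^e)$. Then $\bar F_2$ contains $\bar F_1$ and $\eta-z$. If $\sigma\in\cG_K$ fixes $\bar F_2$ pointwise, we get $\rho_1(\sigma)=1$ and $\xi(\sigma)=\sigma(\eta-z)-(\eta-z)=0$. Hence $\rho(\sigma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:lift} gives $\edim_kG\geq\edim_k\bar G$. We prove the opposite inequality. Put $P=O_p(G)$. Since $O_p(\bar G)=1$, section \ref{sec:torus} applies to $\Gamma=\bar G$.

The order of $Z$ is prime to $p$, so the preimage of $Z$ in $G$ is a semidirect product $N=P\rtimes Z$. Let $Z_0\subseteq Z$ be the centralizer of $P$ in this complement. An element of $Z$ which induces an inner automorphism of $P$ acts trivially on it, because the orders are coprime. So the centralizer of $P$ in $N$ is $Z(P)\times Z_0$, and it follows that $Z_0$ is normal in $G$. It maps injectively into the center of $\bar G$, hence it is central in $G$.

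By Burnside's theorem on coprime automorphisms, $Z/Z_0$ acts faithfully on the Frattini quotient of $P$. It is thus an abelian subgroup of $\GL_n(\FF_p)$ of order prime to $p$. Such a group is diagonalizable over $\bar\FF_p$, so $\rk Z/Z_0\leq n$. If $Z$ is the image of a central subgroup of $G$, we can choose the complement to be central, and then $Z_0=Z$.

Let $Z_1=\{z\in Z_0\mid z^e=1\}$. The group $Z/Z_1$ embeds into $Z/Z_0\times Z^e$. Under either hypothesis of the theorem we obtain
$$\rk Z/Z_1\leq\rk Z/Z_0+\rk Z^e\leq\rk Z-nc.$$
Hence $Z_1$ is the common kernel of at most $\rk Z-nc$ characters of $Z$. Extend these to the torus $T$ of Lemma \ref{le:lo}, and let $S$ be the largest subtorus in the common kernel of the extensions. Then $s:=\dim S\geq nc$, and $C:=Z\cap S(k)$ lies in $Z_1$. So the exponent of $C$ divides $e$, and we can regard $C$ as a central subgroup of $G$ with $C\cap P=1$.

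Now let $K\supseteq k$ be infinite and perfect, and let $\rho\colon\cG_K\to G$. Apply Proposition \ref{pr:torus} to $\rho\bmod P$ to get $F$ and $b_1,\dotsc,b_s$. By part (2), $\rho\bmod PC$ descends along $F$. Proposition \ref{pr:abs}, applied to $H=G/C$ and its subgroup $PC/C$, gives $u_1,\dotsc,u_s\in K^\ast$ such that $\rho\bmod C$ descends along
$$F'=F(b_1u_1^e,\dotsc,b_su_s^e).$$
By part (3) of Proposition \ref{pr:torus}, $\rho\bmod P$ descends along $F'$ too. As $C\cap P=1$, so does $\rho$. Finally $\tdeg_kF'\leq\tdeg_kF+s\leq\edim_k\bar G$, and Lemma \ref{le:perf} completes the proof.
\end{proof}

\section{Direct products}
\label{sec:prod}
We write $\rdim_kQ$ for the least dimension of a faithful representation of a group $Q$ over $k$.

\begin{cor}
\label{cor:nil}
Let $P$ be any group of order $p^n$, and let $c=c(p,n,e)$.
\begin{enumerate}
\item If $B$ is abelian of exponent $e$, $\zeta_e\in k$ and $\rk B\geq nc$, then
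$$\edim_k(P\times B)=\rk B.$$
\item Let $Q$ be an $\ell$-group, where $\ell$ is a prime with $\zeta_\ell\in k$. If the center of $Q$ has exponent dividing $e$ and rank at least $nc$, then
$$\edim_k(P\times Q)=\rdim_kQ.$$
\end{enumerate}
\end{cor}
\begin{proof}
By the second part of Theorem \ref{th:main} the factor $P$ can be omitted. We have $\edim_kB=\rk B$ by \cite[Corollary 15]{Lo}, and $\edim_kQ=\rdim_kQ$ by the theorem of Karpenko and Merkurjev \cite[Theorem 4.1]{KM}.
\end{proof}

\begin{exa}
For odd $p$ we obtain $\edim_k(C_{p^n}\times C_2^r)=r$ for $r\geq n(\lceil\log_2p\rceil+1)$. Conversely, this equality forces $r\geq\edim_kC_{p^n}$. So if Ledet's conjecture holds for $p$, our bound on $r$ is optimal up to a factor depending only on $p$.
\end{exa}

After multiplication by a large elementary abelian group, the reduction from $G$ to $\bar G$ succeeds for every finite group.

\begin{cor}
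\label{cor:stable}
Let $G$ be any finite group, $|O_p(G)|\leq p^n$ and $Z=Z(\bar G,k)$. Let $\ell$ be a prime with $\zeta_\ell\in k$. For all $r\geq\rk Z+n(c(p,n,\ell)+1)$ we have
$$\edim_k(G\times C_\ell^r)-\rk(Z\times C_\ell^r)=\edim_k\bar G-\rk Z.$$
\end{cor}
\begin{proof}
The quotient of $G\times C_\ell^r$ by its largest normal $p$-subgroup is $\bar G\times C_\ell^r$, with $k$-center $Z'=Z\times C_\ell^r$. We have $\rk Z'-\rk(Z')^\ell\geq r-\rk Z$. So Theorem \ref{th:main} allows us to replace $G$ by $\bar G$ on the left. For $\bar G$ the formula is \cite[Corollary 36]{Lo}.
\end{proof}

\begin{rem}
If $O_p(G)=1$, the number $\edim_kG-\rk Z(G,k)$ does not change when $G$ is multiplied by $C_\ell$. This is a case of the central extension theorem \cite[Theorem 35]{Lo}, whose earlier versions are \cite[Theorem 5.3]{BR} and \cite[Theorem 4.5]{Ka}. The hypothesis on $O_p(G)$ cannot be dropped. Indeed, for a nontrivial $p$-group $P$ that number is $\edim_kP\geq1$, whereas for $P\times C_\ell^r$ with large $r$ it is $0$.
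\end{rem}

\section{Groups with small center}
\label{sec:small}
\subsection{Trivial center}
The next result shows that Theorem \ref{th:main} needs some hypothesis on the center. Its proof adapts the valuation argument of \cite[section 5]{BR} and \cite[section 4]{Ka}.

\begin{prop}
\label{pr:strict}
If $O_p(G)\neq1$ and $Z(\bar G,k)=1$, then $\edim_kG\geq\edim_k\bar G+1$.
\end{prop}
\begin{proof}
Put $P=O_p(G)$. This group acts trivially on every irreducible representation of $G$. Hence there is a faithful representation $U$ of $G$ whose dual has a $G$-stable filtration $0=U_0\subset U_1\subset\dotsb\subset U_m=U^\ast$ such that $P$ acts trivially on each $U_i/U_{i-1}$ and $\bar G$ acts faithfully on $U_1$. Choose a basis adapted to the filtration, and give weight $i-1$ to the basis vectors in $U_i\setminus U_{i-1}$. The negative of the weighted degree is a $G$-invariant discrete valuation $v$ of $k(U)$. The associated graded ring of $k[U]$ is $k[U']$, where $U'$ is the faithful representation of $\bar G$ dual to $\bigoplus_iU_i/U_{i-1}$. So the residue field of $v$ is a $\bar G$-stable subfield of $k(U')$, on which $P$ acts trivially.

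Let $L\subseteq k(U)$ be a faithful $G$-stable subfield with $\tdeg_kL=\edim_kG$. Let $\kappa\subseteq k(U')$ be the residue field of $v|_L$, and let $I\supseteq P$ be the kernel of the action of $G$ on $\kappa$. Since $I\neq1$, the valuation is nontrivial on $L$. Thus $\tdeg_k\kappa\leq\edim_kG-1$.

For a uniformizer $\pi\in L$, the residue of $g(\pi)/\pi$ defines a homomorphism $\chi\colon I\to\kappa^\ast$. Its kernel is a $p$-group, and $\chi(hgh^{-1})=h(\chi(g))$ for $h\in G$ \cite[Lemmas 4.1 and 4.2]{Ka}. The values of $\chi$ are roots of unity in $k(U')$, so they lie in $k$. Consequently $\ker\chi$ is a normal $p$-subgroup of $G$. It contains $P$, hence equals $P$. Moreover $I/P$ is central in $\bar G$ and embeds into $k^\ast$, so $I/P\subseteq Z(\bar G,k)=1$. Therefore $\bar G$ acts faithfully on $\kappa$, and $\edim_k\bar G\leq\tdeg_k\kappa$.
\end{proof}

\begin{exa}
Let $p=2$, and let $G$ be the nonsplit double cover of $A_8$. The final example of \cite{Lo} leaves the possibilities $2$, $3$ and $4$ for $\edim_kG$. The value is $4$. Indeed, the simple group $\SL_3(\FF_2)$ has an element of order $4$, so it does not embed into $\PGL_2(k)$ and has essential dimension at least $2$ \cite[Lemmas 5.2 and 5.3]{Ka}. Applying Proposition \ref{pr:strict} first to $\FF_2^3\rtimes\SL_3(\FF_2)\subseteq A_8$ and then to $G$, we get $\edim_kG\geq4$.
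\end{exa}

\subsection{Cyclic center}
A center of rank one need not absorb anything. For odd $p$ the group $C_p\times C_2$ does not embed into $\PGL_2(k)$, so its essential dimension is $2$. On the other hand, an invariant quadratic form in many variables can replace a center of large rank.

\begin{prop}
\label{pr:quad}
Let $p$ be odd, and let $A\neq1$ be a finite additive subgroup of $k$. Let $\Gamma$ be a finite group with a faithful representation $V$ of dimension $\edim_k\Gamma$ which preserves a nondegenerate quadratic form $f$. If $\dim V\geq\lceil\log_2|A|\rceil+1$, then $\edim_k(\Gamma\times A)=\edim_k\Gamma$.
\end{prop}
\begin{proof}
Only the inequality $\leq$ needs proof. Put $\Pi=\prod_{\alpha\in A}(z-\alpha)\in k[z]$. Let $K\supseteq k$ be infinite and perfect, and let $(\rho,\xi)\colon\cG_K\to\Gamma\times A$. Write $\xi(\sigma)=\sigma(\eta)-\eta$ with $\eta\in\bar K$, so that $\Pi(\eta)\in K$. Let $V_\rho\subseteq V\otimes\bar K$ be the $K$-structure defined by $\sigma(x)=\rho(\sigma)^{-1}x$. On it $f$ is a nondegenerate quadratic form over $K$. After diagonalizing this form, Theorem \ref{th:waring} gives $z\in K$ and $x\in V_\rho$ with $\Pi(\eta-z)=f(x)=:\lambda$.

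If $\lambda=0$, then $\eta\in K$ and $\xi$ is trivial, so we are done. Let $\lambda\neq0$. The affine quadric $f=\lambda$ in $V_\rho$ is smooth and has a $K$-point, so its $K$-points are dense. It meets the locus where $\Gamma$ acts freely, because that locus is open, dense and stable under scalars. We may therefore assume that $x$ has trivial stabilizer. The field $k(x)$ is stable under $\cG_K$, hence algebraic over $F=k(x)\cap K$, and it contains $\lambda$. Thus $\bar F$ contains $\eta-z$ and the coordinates of $x$. So $(\rho,\xi)$ descends along $F$, and $\tdeg_kF\leq\dim V$.
\end{proof}

\begin{exa}
Let $p$ be odd, and let $\Gamma$ be the central product of $m$ dihedral groups of order $8$. Its center has order $2$. Its smallest faithful representation has dimension $2^m$ and is given by signed permutation matrices. By \cite[Theorem 4.1]{KM} and Proposition \ref{pr:quad}, we have $\edim_k(\Gamma\times C_p)=2^m$ whenever $2^m\geq\lceil\log_2p\rceil+1$.
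\end{exa}

\end{document}
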